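\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{corol}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[teor]{Remark}
\newtheorem*{ex}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ent}{\mathcal{O}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\backslash}
\numberwithin{equation}{section}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

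\begin{document}
\title{Rationality of Hecke series at arbitrary level for reductive $p$-adic groups, and the Hecke series of Heisenberg Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small\noindent
Let $G$ be a connected reductive group of matrices over a non-archimedean local field and let $K$ be any compact open subgroup of $G$.
We prove that the Hecke series of $(G,K)$ are rational over the Hecke algebra, which is in general non-commutative, and we give a central denominator whose degree is bounded independently of $K$.
For $GSp_{2n}$ the bound is $2^n$, as in Shimura's conjecture. At parahoric levels, which include the paramodular groups of prime level, the identity holds over $\Z$ and the numerator has degree less than $2^n$.
We then show that the Hecke series of a lattice in a positively graded algebra is rational only when the multiplication is zero, and that Hyodo's twisted rationality identity, known for the Heisenberg Lie algebras of dimension $3$ and $5$, holds in every dimension.
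\end{abstract}

\blfootnote{\textbf{2020 Mathematics Subject Classification:} 20C08, 11F60, 22E50, 11M41.}
\blfootnote{\textbf{Keywords:} Hecke series, Non-commutative Hecke rings, Bernstein centre, Paramodular groups, Heisenberg Lie algebras.}

\section*{Introduction}
Let $F$ be a non-archimedean local field with ring of integers $\ent$, let $V$ be a finite dimensional $F$-vector space and let $G$ be a closed subgroup of $GL(V)$.
An $\ent$-order $\Lambda$ of $\End(V)$ gives a monoid $\Delta=G\cap\Lambda$, graded by the valuation of the determinant, and a compact open subgroup $K=G\cap\Lambda^\times$.
If $T_k$ denotes the sum of the $K$-double cosets of degree $k$ in $\Delta$, the \emph{Hecke series} of these data is $\sum_k T_kX^k$. It is a power series over the Hecke algebra of $(G,K)$.

\smallskip
This paper is about the rationality of this series when the Hecke algebra is not commutative.
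For $G$ connected reductive, definition \ref{defQ} gives a polynomial $Q$ over the Bernstein centre of $G$, and theorem \ref{teorrid} shows that $Q$ is a denominator for every $\Lambda$ and every level.
For $G=GSp_{2n}(F)$ it has degree at most $2^n$ (corollary \ref{corolGSp}). At parahoric level it is defined over $\Z$, it is supported on $\Delta$, and we can also bound the degree of the numerator (theorem \ref{teorparahoric}).
For automorphism groups of nilpotent algebras the answer is different. Theorem \ref{teorgraded} shows that the series of a positively graded algebra with non-zero multiplication is never rational, and theorem \ref{teorHeis} gives the identity which replaces rationality for all Heisenberg Lie algebras.

\smallskip
The commutative case is classical.
Rationality is due to Hecke for $GL_2$ and to Tamagawa \cite{Tam} for $GL_n$.
Shimura \cite{Shi} summed the series of $GSp_4$ and conjectured that the series of $GSp_{2n}$ is a quotient of polynomials of degrees $2^n-2$ and $2^n$. This was proved by Andrianov \cite{And1,And2}, and Hina and Sugano \cite{HS} dealt with other classical groups.
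In these works $K$ is a maximal compact subgroup and the Hecke algebra is described by the Satake isomorphism \cite{Sat}.
At other levels, the results that we know concern the image of the series in a representation. This image is a zeta integral, of the kind studied by Godement and Jacquet \cite{GJ} for simple algebras and by Li \cite{Li} in much greater generality; for the trivial representation see also \cite{BR,Igu}.
The closest work to theorem \ref{teorparahoric} is that of Johnson-Leung, Parker and Roberts \cite{JPR}. They find a presentation of the non-commutative paramodular Hecke ring of genus $2$ and prime level, and they deduce rationality results after applying a character.
We obtain rationality in the ring itself, in every genus.

\smallskip
Hecke series of non-reductive groups were considered by Hyodo \cite{Hyo1,Hyo2,Hyo3}. He takes an algebra $L$ over $\Z_p$, the automorphism group of $L\otimes\Q_p$ and the order $\End(L)$.
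Counting cosets in this series gives the local pro-isomorphic zeta function of $L$, which is rational \cite{GSS}, so one asks what is true before counting.
For the Heisenberg Lie algebra of dimension $2n+1$, Hyodo found an identity in which the denominator of $GSp_{2n}$ is twisted by an endomorphism of the Hecke ring. He proved it for $n=1$ in \cite{Hyo1} and for $n=2$ in \cite{Hyo3}.
To our knowledge the cases $n\geq3$ were open. We prove the identity for all $n$ and we show that the twist cannot be removed (proposition \ref{propnodenom}).

\smallskip
Our method is to regard the whole series as one locally constant function on $\End(V)$. A denominator is then a Hecke operator which makes this function vanish on the boundary of $G$.
Two older ideas enter here. The first is that the boundary accounts for the poles of a zeta integral, as in Weil's account of Tate's thesis \cite{Weil}. The second is that a Hecke polynomial acquires a root on passing to a parabolic subgroup; at maximal level this goes back to Andrianov \cite{And3} and B\"ultel \cite{Bul}.
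At a general level our denominator has rational coefficients and is supported on $G$. It cannot always be supported on $\Delta$ (remark \ref{rmkmonoid}), and we prove its integrality only for split groups and levels containing an Iwahori subgroup.

\smallskip
The paper has three sections.
Section 1 defines Hecke series and gives two criteria, valid for every $G$.
Section 2 treats reductive groups: we describe the boundary, construct the denominator, prove rationality and specialize to $GSp_{2n}$.
Section 3 treats automorphism groups of algebras.

\subsection*{Notations}
The field $F$ has arbitrary characteristic. We fix a uniformizer $\varpi$, we write $v$ for the valuation with $v(\varpi)=1$ and $q$ for the cardinality of the residue field.
The characteristic function of a set $S$ is $\one_S$.
Representations are smooth and complex, and $i_P^G$ is normalized parabolic induction.

\section{Hecke series for a closed linear group}\label{sezgen}
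Here $G$ is any closed subgroup of $GL(V)$ and $K$ is a compact open subgroup of $G$.
We fix a homomorphism $\deg:G\to\Z$ which is a positive multiple of $v\circ\det$, and we put $G_k=\deg^{-1}(k)$. Each $G_k$ is closed in $\End(V)$.
Let $\overline G$ be the closure of $G$ in $\End(V)$ and let $\partial G=\overline G\setminus G$. Since $G$ is closed in $GL(V)$, the elements of $\partial G$ have determinant zero.

\smallskip
For a commutative ring $R$, the Hecke algebra $\HH_R(G,K)$ consists of the compactly supported $K$-bi-invariant functions $G\to R$, with product
\[(f_1f_2)(g)=\sum_{x\in G/K}f_1(x)f_2(x^{-1}g)\]
(see \cite{Krieg}). If $\Delta\supset K$ is a submonoid of $G$, the functions supported on $\Delta$ form a subalgebra $\HH_R(\Delta,K)$.

\smallskip
Let $\mathscr S$ be the space of locally constant compactly supported functions $\End(V)\to\C$. It is a representation of $G$ for $(g\Phi)(y)=\Phi(g^{-1}y)$.
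Let $\mathscr S_K$ be the subspace of $K$-bi-invariant functions. For $f\in\HH_\C(G,K)$ and $\Phi\in\mathscr S_K$, the finite sums
\begin{equation}\label{azione}
(f\Phi)(y)=\sum_{x\in G/K}f(x)\Phi(x^{-1}y),\qquad(\Phi f)(y)=\sum_{x\in G/K}\Phi(yx)f(x^{-1})
\end{equation}
define elements of $\mathscr S_K$, whose restrictions to $G$ are the two convolution products of $f$ and $\Phi|_G$.

\begin{defin}
The \emph{Hecke series} of $\Phi\in\mathscr S_K$ is
\[D_\Phi(X)=\sum_{k\in\Z}(\Phi\cdot\one_{G_k})\,X^k\in\HH_\C(G,K)((X)),\]
where the dot is the pointwise product.
If $\Lambda$ is an $\ent$-order of $\End(V)$ with $K\subset\Lambda^\times$, we write $D_\Lambda=\sum_{k\geq0}T_kX^k$ for the series of $\one_\Lambda$.
\end{defin}

The coefficients have compact support because $G_k$ is closed, and they vanish for $k\ll0$ because $\det$ is bounded on the support of $\Phi$.
We call a polynomial $Q=\sum_jQ_jX^j$ over $\HH_\C(G,K)$ \emph{graded} if each $Q_j$ is supported on $G_j$.

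\begin{lemma}\label{lemmabordo}
Let $\Phi\in\mathscr S_K$ and let $Q$ be a graded polynomial.
\begin{enumerate}[$(a)$]
\item We have $QD_\Phi=D_{Q(1)\Phi}$ and $D_\Phi Q=D_{\Phi Q(1)}$.
\item The series $D_\Phi$ is a Laurent polynomial if and only if $\Phi$ vanishes on $\partial G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Degrees add under convolution, which gives $(a)$.
If $\Phi$ vanishes on $\partial G$, its support meets $\overline G$ in a compact subset of $G$, on which $\deg$ is bounded.
Conversely, a point of $\partial G$ is a limit of elements of $G$ whose degrees tend to $+\infty$. If $D_\Phi$ is a Laurent polynomial, $\Phi$ vanishes at almost all of them and hence at the limit.
\end{proof}

\begin{defin}
A power series over a ring $\mathscr A$ is \emph{rational over $\mathscr A$} if it lies in the smallest subring of $\mathscr A[[X]]$ which contains $\mathscr A[X]$ and contains the inverse of each of its elements with constant term $1$.
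\end{defin}

In particular $D$ is rational if $QD$ or $DQ$ is a polynomial for some polynomial $Q$ with $Q(0)=1$.

\begin{lemma}\label{lemmamonoide}
Let $\Lambda$ be an order with $K\subset\Lambda^\times$, let $\Delta=G\cap\Lambda$ and let $R\neq0$.
If $D_\Lambda$ is rational over $\HH_R(\Delta,K)$, or if this $R$-algebra is finitely generated, then the monoid $\Delta$ is generated by elements of bounded degree.
\end{lemma}

\begin{proof}
Let $\Delta^{(m)}$ be the submonoid generated by the elements of $\Delta$ of degree at most $m$.
The subring $\bigcup_m\HH_R(\Delta^{(m)},K)[[X]]$ contains the polynomials and is stable under inverting series with constant term $1$. Under either hypothesis it therefore contains $D_\Lambda$.
The supports of the $T_k$ cover $\Delta$, so $\Delta=\Delta^{(m)}$ for some $m$.
\end{proof}

\section{The Hecke series of a reductive group}\label{sezrid}
Throughout this section $G$ is the group of $F$-points of a connected reductive closed $F$-subgroup of $GL(V)$.
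We fix a maximal split torus $A$, with cocharacter lattice $X_*(A)$ and relative Weyl group $W$.

\subsection{The boundary}
Let $C$ be the cone of those $\nu\in X_*(A)\otimes\mathbb R$ such that $\langle\chi,\nu\rangle\geq0$ for every weight $\chi$ of $A$ in $V$.
It is a rational polyhedral cone, stable under $W$. It contains no line, because $A$ acts faithfully.
We denote by $\RR\subset X_*(A)$ the set of primitive generators of its extremal rays. This set is finite and $W$-stable, and it generates $C$.

\smallskip
For $\nu\in C\cap X_*(A)$ we put $\deg\nu=\deg\nu(\varpi)$, which is positive if $\nu\neq0$, and
\[e_\nu=\lim_{t\to0}\nu(t)\in\End(V).\]
This is the projection onto the sum of the weight spaces with $\langle\chi,\nu\rangle=0$.
For $\lambda\in\RR$ let $M_\lambda$ be the centralizer of $\lambda$, and let $U_\lambda$ be the group of $u\in G$ such that $\lambda(t)^{-1}u\lambda(t)\to1$ as $t\to0$.
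Then $P_\lambda=M_\lambda U_\lambda$ is a parabolic subgroup with unipotent radical $U_\lambda$. We put
\[\delta_\lambda(m)=|\det(\mathrm{Ad}(m)\,|\,\mathrm{Lie}\,U_\lambda)|,\qquad c_\lambda=\delta_\lambda(\lambda(\varpi))^{1/2},\qquad d=\sum_{\lambda\in\RR}\deg\lambda .\]
The numbers $c_\lambda$ and $\deg\lambda$ depend only on the $W$-orbit of $\lambda$.

\begin{defin}
An element of $\End(V)$ is \emph{degenerate} if its image is contained in $ge_\lambda V$ for some $g\in G$ and some $\lambda\in\RR$.
\end{defin}

\begin{lemma}\label{lemmadegenere}
\begin{enumerate}[$(a)$]
\item Every element of $\partial G$ is degenerate.
\item For $\lambda\in\RR$, the group $\lambda(F^\times)U_\lambda$ fixes $e_\lambda V$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Cartan decomposition \cite[3.3.3]{Tits}, and since $A$ is cocompact in its centralizer, there is a compact subset $\Omega$ of $G$ such that $G=\bigcup_{\nu\in X_*(A)}\Omega\,\nu(\varpi)\,\Omega$.
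Write $y\in\partial G$ as a limit of elements $\omega_r\nu_r(\varpi)\omega'_r$. Passing to a subsequence, we may assume that $\omega_r\to\omega$ and $\omega_r'\to\omega'$ in $\Omega$.
Then $\nu_r(\varpi)$ converges in $\End(V)$, so for each weight $\chi$ the sequence $\langle\chi,\nu_r\rangle$ is eventually constant or tends to $+\infty$.
Choose $r$ such that the eventually constant sequences are constant from $r$ on, and put $\nu=\nu_{r'}-\nu_r$ with $r'\gg r$.
Then $\langle\chi,\nu\rangle$ is zero for the weights of the first kind and positive for the others. Hence $\nu\in C$ and
\[y=\omega\,\nu_r(\varpi)\,e_\nu\,\omega' .\]
As $y\notin G$, we have $\nu\neq0$. Write $\nu$ as a non-negative combination of elements of $\RR$ and let $\lambda$ occur with a positive coefficient.
A weight which vanishes on $\nu$ vanishes on $\lambda$. So $e_\nu V\subset e_\lambda V$, and $(a)$ follows.

It is clear that $\lambda(t)e_\lambda=e_\lambda$. For $u\in U_\lambda$ we have
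$ue_\lambda=\lim_{t\to0}\lambda(t)\big(\lambda(t)^{-1}u\lambda(t)\big)=e_\lambda$. This proves $(b)$.
\end{proof}

\subsection{The denominator}
Let $\ZZ(G)$ be the centre of the category of representations of $G$. We use three known facts.
\begin{enumerate}[$\bullet$]
\item Through its action on irreducible representations, $\ZZ(G)$ is the ring of functions on conjugacy classes of cuspidal pairs $(M',\sigma)$ which are regular on every orbit of unramified twists \cite[2.13]{Bern}.
\item Let $P$ be a parabolic subgroup with Levi factor $M$, let $z\in\ZZ(G)$, and let $z^M\in\ZZ(M)$ be the restriction of $z$ to the cuspidal pairs of $M$. For every representation $\tau$ of $M$, the endomorphism $z$ of $i_P^G\tau$ is induced by the endomorphism $z^M$ of $\tau$ \cite[2.4]{BDK}.
\item An element of $\HH_\C(G,K)$ which acts by zero in every irreducible representation is zero \cite[2.20]{BZ}.
\end{enumerate}
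For $z\in\ZZ(G)$ we let $z_K$ be the image of $\one_K$ under $z$, in the representation of $G$ on finitely supported functions on $G/K$.
It is a central element of $\HH_\C(G,K)$, and it acts as $z$ on the $K$-fixed vectors of every representation.

\smallskip
Let $M$ be a Levi subgroup containing $A$ and let $\mathcal T\subset\RR$ be stable under the Weyl group of $M$.
Let $(M',\sigma)$ be a cuspidal pair of $M$ with $A\subset M'$, and let $\omega_\sigma$ be the central character of $\sigma$.
We denote by $\mathcal T(M',\sigma)$ the set of $\lambda\in\mathcal T$ which are central in $M'$ and such that $\omega_\sigma\circ\lambda$ is trivial on $\ent^\times$. We put
\[Q^M_{\mathcal T}(M',\sigma;X)=\prod_{\lambda\in\mathcal T(M',\sigma)}\Big(1-c_\lambda\,\omega_\sigma(\lambda(\varpi))\,X^{\deg\lambda}\Big).\]
Every cuspidal pair of $M$ is conjugate to a pair of this kind, and two conjugate pairs of this kind are conjugate under the normalizer of $A$ in $M$. So the product depends only on the conjugacy class.
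An unramified twist of $\sigma$ does not change $\mathcal T(M',\sigma)$, so the coefficients are regular functions.
We have thus defined $Q_{\mathcal T}^M\in\ZZ(M)[X]$.

\begin{defin}\label{defQ}
We put $Q=Q^G_\RR\in\ZZ(G)[X]$ and $z=Q(1)$. We denote by $Q_K=\sum_{j=0}^dQ_{K,j}X^j$ the image of $Q$ in $\HH_\C(G,K)[X]$.
\end{defin}

Thus $Q_K$ has central coefficients, $Q_K(0)=1$ and $Q_K(1)=z_K$.

\begin{lemma}\label{lemmagraduato}
The polynomial $Q_K$ is graded.
\end{lemma}

\begin{proof}
For $a\in\C^\times$ let $\chi_a(g)=a^{\deg g}$. Twisting a cuspidal pair by $\chi_a$ multiplies the coefficient of $X^j$ in $Q$ by $a^j$.
Moreover $f\in\HH_\C(G,K)$ acts in $\pi\otimes\chi_a$ as the pointwise product $\chi_a\cdot f$ acts in $\pi$.
Hence $\chi_a\cdot Q_{K,j}-a^jQ_{K,j}$ acts by zero in every irreducible representation, and so it is zero. Taking $a=2$ shows that $Q_{K,j}$ is supported on $G_j$.
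\end{proof}

\begin{lemma}\label{lemmaradice}
Let $\lambda\in\RR$ and let $\Pi_\lambda$ be the representation of $G$, by right translations, on the smooth functions on $\lambda(F^\times)U_\lambda\bs G$, with no condition on the support.
Then $z$ acts by zero on $\Pi_\lambda$.
\end{lemma}

\begin{proof}
Write $M=M_\lambda$. Induction in stages gives $\Pi_\lambda=i_{P_\lambda}^G\tau$, where $\tau$ is the twist by $\delta_\lambda^{-1/2}$ of the representation of $M$ on the smooth functions on $\lambda(F^\times)\bs M$.
Since $\lambda$ is central in $M$, the group $\lambda(\ent^\times)$ acts trivially on $\tau$ and $\lambda(\varpi)$ acts by the scalar $c_\lambda^{-1}$.

The Weyl group of $M$ fixes $\lambda$, so in $\ZZ(M)$ we have
\[z^M=Q^M_\RR(1)=Q^M_{\RR\setminus\{\lambda\}}(1)\,Q^M_{\{\lambda\}}(1).\]
The last factor is $1-c_\lambda\lambda(\varpi)\varepsilon$, where $\varepsilon\in\ZZ(M)$ is the projection onto the $\lambda(\ent^\times)$-fixed vectors: indeed these two elements of $\ZZ(M)$ agree on every irreducible representation.
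This factor is zero on $\tau$. Hence $z^M$ is zero on $\tau$ and $z$ is zero on $\Pi_\lambda$.
\end{proof}

\subsection{Rationality}

\begin{prop}\label{propannulla}
For every $\Phi\in\mathscr S$, the function $z\Phi$ vanishes at all degenerate elements of $\End(V)$.
\end{prop}

\begin{proof}
Let $y\in\End(V)$ have image in $e_\lambda V$, with $\lambda\in\RR$.
By lemma \ref{lemmadegenere}$(b)$ we have $xy=y$ for every $x\in\lambda(F^\times)U_\lambda$.
So the map which sends $\Phi$ to the function $g\mapsto\Phi(g^{-1}y)$ is a homomorphism of representations $\mathscr S\to\Pi_\lambda$.
It commutes with $z$, and lemma \ref{lemmaradice} gives $(z\Phi)(g^{-1}y)=0$ for all $g\in G$. Every degenerate element has the form $g^{-1}y$.
\end{proof}

\begin{teor}\label{teorrid}
Let $K$ be any compact open subgroup of $G$ and let $\Phi\in\mathscr S_K$.
Then $Q_KD_\Phi=D_\Phi Q_K$ is a Laurent polynomial.

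Moreover there is a polynomial of degree at most $d$ over the centre of $\HH_\Q(G,K)$, with constant term $1$, which has the same property for all $\Phi\in\mathscr S_K$.
\end{teor}

\begin{proof}
By lemmas \ref{lemmagraduato} and \ref{lemmabordo}$(a)$ we have $Q_KD_\Phi=D_{z_K\Phi}$, and $z_K\Phi=z\Phi$.
This function vanishes on $\partial G$ by lemma \ref{lemmadegenere}$(a)$ and proposition \ref{propannulla}. The first assertion follows from lemma \ref{lemmabordo}$(b)$.

Choose a $\Q$-linear map $\C\to\Q$ sending $1$ to $1$. Applied to the values of functions, it gives a homomorphism of $\HH_\Q(G,K)$-bimodules $\HH_\C(G,K)\to\HH_\Q(G,K)$.
The image of $Q_K$ is therefore central and is a denominator for every $\Q$-valued $\Phi$. These $\Phi$ span $\mathscr S_K$.
\end{proof}

Suppose now that $G$ is split, and let $I$ be the Iwahori subgroup of an alcove in the apartment of $A$.
Let $\nu\mapsto\Theta_\nu$ be Bernstein's homomorphism $X_*(A)\to\HH_\C(G,I)^\times$.
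For dominant $\nu$ it is given by $\Theta_\nu=q^{-\ell(\nu)/2}\one_{I\nu(\varpi)I}$, where $\ell(\nu)=\sum_{\alpha>0}|\langle\alpha,\nu\rangle|$. We recall two of its properties.
\begin{enumerate}[$\bullet$]
\item A $W$-invariant combination $\sum a_\nu\Theta_\nu$ is central, and it acts by $\sum a_\nu\chi(\nu(\varpi))$ on the $I$-fixed vectors of the principal series induced from an unramified character $\chi$ \cite{HKP}.
\item The element $E_\nu=q^{\ell(\nu)/2}\Theta_\nu$ is a $\Z$-linear combination of the $\one_{IwI}$ with $w\leq\nu(\varpi)$ in the Bruhat order \cite{Vig} (see \cite{Hai} for minuscule $\nu$).
\end{enumerate}

\begin{prop}\label{propintero}
If $G$ is split then $Q_I=\prod_{\lambda\in\RR}(1-E_\lambda X^{\deg\lambda})$.
If $K\supset I$ then $Q_{K,j}=\sum_{x\in G/I}Q_{I,j}(x)\one_{xK}$, and so $Q_K$ has coefficients in the centre of $\HH_\Z(G,K)$.
\end{prop}

\begin{proof}
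We have $c_\lambda=q^{\ell(\lambda)/2}$. An irreducible representation with non-zero $I$-fixed vectors is a subquotient of an unramified principal series. So the two sides of the first formula act in the same way in every irreducible representation, and they are equal.
The second formula holds because $\one_K$ is fixed by $I$.
\end{proof}

\begin{rmk}\label{rmkmonoid}
In theorem \ref{teorrid} the denominator cannot always be supported on the monoid.
Take $G=GL_2(F)$ and $\Lambda=\ent+\varpi M_2(\ent)$. A product of two non-units of $\Lambda$ lies in $\varpi^2M_2(\ent)$, so $\mathrm{diag}(\varpi,\varpi^k)$ is never such a product.
By lemma \ref{lemmamonoide}, $D_\Lambda$ is not rational over $\HH_\C(G\cap\Lambda,\Lambda^\times)$.
\end{rmk}

\subsection{Symplectic similitudes}\label{sezGSp}
Let $V$ have a basis $u_{\pm1},\dots,u_{\pm n}$ and the alternating form with $\langle u_i,u_{-i}\rangle=1$ for $i>0$ and $\langle u_i,u_j\rangle=0$ for $j\neq-i$.
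Let $G=GSp_{2n}(F)$ be its similitude group, let $\mu$ be the multiplier and let $\deg=v\circ\mu$.
We write $y^*$ for the adjoint of $y\in\End(V)$, so that $g^*=\mu(g)g^{-1}$ for $g\in G$.

\smallskip
We take for $A$ the diagonal torus. A cocharacter of degree $k$ is a family of integers $(a_i)$ with $a_i+a_{-i}=k$, and $C$ is defined by $a_i\geq0$ for all $i$.
So $C$ is the cone over a cube, and $\RR$ consists of the $2^n$ cocharacters of degree $1$ with all $a_i\in\{0,1\}$. Hence
\[d=2^n,\qquad\text{and we put}\qquad h=2^{n-1}.\]
The spaces $e_\lambda V$ are Lagrangian. By Witt's theorem, an endomorphism is degenerate exactly when its image is totally isotropic.
Theorem \ref{teorrid} gives the following statement, which covers paramodular groups and principal congruence subgroups of every level.

\begin{corol}\label{corolGSp}
Let $\Lambda$ be any order of $\End(V)$ and let $K$ be any open subgroup of $G\cap\Lambda^\times$.
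Then $D_\Lambda$ is rational over $\HH_\Q(G,K)$, with a central denominator of degree at most $2^n$.
\end{corol}

We turn to parahoric levels.
Let $\mathcal L_0$ be a maximal chain of lattices which is stable under scalars and duality and whose members are spanned by multiples of the $u_i$. Let $I$ be the Iwahori subgroup which fixes all its members.
Let $\mathcal L$ be a non-empty subchain, also stable under scalars and duality, and put
\[\Lambda=\{y\in\End(V)\mid yL\subset L\text{ for all }L\in\mathcal L\},\qquad\Delta=G\cap\Lambda,\qquad K=G\cap\Lambda^\times.\]
The paramodular groups of prime level are of this form.
We have $\Lambda^*=\Lambda$. If $\epsilon_{ij}$ denotes the matrix unit sending $u_j$ to $u_i$, then $\Lambda=\bigoplus\varpi^{m_{ij}}\ent\epsilon_{ij}$ with $m_{ij}+m_{ji}\in\{0,1\}$. All these sums are zero if $\Lambda$ is a maximal order.

\begin{lemma}\label{lemmasupporto}
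Every $x$ in the support of $z_K$ satisfies $\varpi^h\Lambda\subset x\Lambda\subset\Lambda$.
\end{lemma}

\begin{proof}
Let $\lambda\in\RR$. If $w\leq\lambda(\varpi)$ then $wL\subset L$ for all $L\in\mathcal L_0$; this is the inclusion of the admissible set in the permissible set \cite{KR}.
So $E_\lambda$ is supported on $\Delta\cap G_1$. For $x$ in this set we have $\varpi x^{-1}\in\ent^\times x^*\subset\Lambda$.

The set $\RR$ is the union of $h$ pairs $\{\lambda,\lambda'\}$ with $\lambda(t)\lambda'(t)=t$, and for such a pair $E_\lambda E_{\lambda'}=q^{n(n+1)/2}\one_{\varpi I}$. By proposition \ref{propintero},
\[z_I=\prod_{\{\lambda,\lambda'\}}\big(1-E_\lambda-E_{\lambda'}+q^{n(n+1)/2}\one_{\varpi I}\big).\]
Each factor is supported on elements $x$ with $x\in\Lambda$ and $\varpi x^{-1}\in\Lambda$. So $z_I$ is supported on elements with $x\in\Lambda$ and $\varpi^hx^{-1}\in\Lambda$. By proposition \ref{propintero} the same holds for $z_K$.
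\end{proof}

By lemma \ref{lemmasupporto} and proposition \ref{propannulla}, the function
\begin{equation}\label{eqPsi}
\Psi=z\one_\Lambda=\sum_{x\in G/K}z_K(x)\one_{x\Lambda}
\end{equation}
is invariant under translation by $\varpi^h\Lambda$ and vanishes on the endomorphisms with totally isotropic image.

\begin{teor}\label{teorparahoric}
The polynomial $Q_K$ has degree $2^n$ and its coefficients lie in the centre of $\HH_\Z(\Delta,K)$.
The product $N=Q_KD_\Lambda$ is a polynomial of degree at most $2^n-1$, and of degree at most $2^n-2$ if $\Lambda$ is a maximal order.
\end{teor}

\begin{proof}
The coefficients are integral and central by proposition \ref{propintero}. They are supported on $\Delta$ by lemmas \ref{lemmagraduato} and \ref{lemmasupporto}. The coefficient of $X^{2^n}$ is $q^{hn(n+1)/2}\one_{\varpi^hK}\neq0$.

We have $N=D_\Psi$. Every $K$-double coset contains a monomial matrix, so it is enough to bound the degree $k$ of a monomial matrix $w\in G$ with $\Psi(w)\neq0$.
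Suppose that for every $i$ one of $w\epsilon_{ii}$ and $w\epsilon_{-i,-i}$ lies in $\varpi^h\Lambda$.
Then $w$ is congruent modulo $\varpi^h\Lambda$ to $\sum_{i\in J}w\epsilon_{ii}$, where $J$ contains exactly one index of each pair $\pm i$. This sum has totally isotropic image, so $\Psi(w)=0$, a contradiction.

Hence there is an $i$ such that neither element lies in $\varpi^h\Lambda$. Write $w\epsilon_{ii}=a\epsilon_{ji}$. Then
\[(w\epsilon_{-i,-i})^*=\mu(w)\,\epsilon_{ii}w^{-1}=\mu(w)a^{-1}\epsilon_{ij}.\]
Since $\Lambda^*=\Lambda$, we obtain $v(a)\leq h-1+m_{ji}$ and $k-v(a)\leq h-1+m_{ij}$. Adding these gives $k\leq2^n-2+m_{ij}+m_{ji}$.
\end{proof}

For a maximal order these are the bounds in Andrianov's theorem. For other levels the extra degree can occur.

\begin{ex}
Let $n=1$ and $K=I$. Let $\pi\in G$ generate the radical of $\Lambda$, put $\Pi=\one_{\pi I}$, and let $T$ be the characteristic function of the double coset of a simple reflection.
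Then $T_1=\Pi+\Pi T+T\Pi$, while $E_\lambda+E_{\lambda'}=\Pi T+T\Pi+(1-q)\Pi$. So $N=1+q\Pi X$.
\end{ex}

The next section needs a stronger vanishing statement at maximal level.

\begin{prop}\label{propquasiisotropo}
Let $L_0=\bigoplus\ent u_i$, $\Lambda=\End(L_0)$ and $K=GSp_{2n}(\ent)$.
If $U$ is an $\ent$-submodule of $V$ such that $\langle U,U\rangle\subset\varpi^d\ent$, then
\[\sum_{x\in G/K,\;U\subset xL_0}z_K(x)=0.\]
\end{prop}

\begin{proof}
By lemma \ref{lemmasupporto}, $\varpi^hL_0\subset xL_0\subset L_0$ whenever $z_K(x)\neq0$. So we may assume $U\subset L_0$, and the sum depends only on $U+\varpi^hL_0$.
By the theory of elementary divisors there are vectors $w_1,\dots,w_r$, forming part of a basis of $L_0$, and integers $0\leq a_1\leq\dots\leq a_r<h$, such that the $\varpi^{a_i}w_i$ lie in $U$ and generate it modulo $\varpi^hL_0$.
The hypothesis gives $\langle w_i,w_j\rangle\in\varpi^{2h-a_i-a_j}\ent$.

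We construct by induction pairwise orthogonal vectors $w'_j\in w_j+\varpi^{h-a_j}L_0$. If $w_1',\dots,w_{j-1}'$ have been found, then for $i<j$
\[\langle w'_i,w_j\rangle\in\varpi^{2h-a_i-a_j}\ent+\varpi^{h-a_i}\ent\subset\varpi^{h-a_j}\ent .\]
The $w_i'$ are congruent to the $w_i$ modulo $\varpi$, so they are part of a basis of $L_0$. As the form is unimodular, there is $w\in\varpi^{h-a_j}L_0$ with $\langle w_i',w\rangle=\langle w_i',w_j\rangle$ for all $i<j$. We take $w_j'=w_j-w$.

The module $U'$ spanned by the $\varpi^{a_i}w_i'$ is totally isotropic and $U'+\varpi^hL_0=U+\varpi^hL_0$.
Choose $y\in\End(V)$ with $yL_0=U'$. By (\ref{eqPsi}) the sum in the statement equals $\Psi(y)$, which is zero.
\end{proof}

\section{The Hecke series of an algebra}
Let $L$ be a free $\ent$-module of finite rank with a bilinear multiplication, on which we impose no identity, and let $L_F=L\otimes F$.
Let $\widetilde G\subset GL(L_F)$ be the automorphism group of the algebra $L_F$. We put
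\[\widetilde\Delta=\widetilde G\cap\End(L),\qquad\widetilde K=\widetilde G\cap GL(L),\qquad\widetilde\HH=\HH_\Z(\widetilde\Delta,\widetilde K).\]
Following Hyodo \cite{Hyo2,Hyo3}, we call $\widetilde\HH$ the Hecke ring of $L$ and $\widetilde D=D_{\End(L)}=\sum\widetilde T_kX^k$ the Hecke series of $L$.

\subsection{Graded algebras}
In this paragraph we assume that the algebra $L_F$ has a grading $L_F=\bigoplus_{i\geq1}L_F(i)$. The lattice $L$ need not be graded.
This holds for example for free nilpotent Lie algebras and for all nilpotent Lie algebras of class $2$.
We put $\mathrm{Fil}^m=\bigoplus_{i\geq m}L_F(i)$ and
\[Z=\{a\in L\mid aL=La=0\},\qquad L^{ab}=L/(L\cap L_F^2).\]
These are free $\ent$-modules on which $\widetilde\Delta$ acts, and $Z=L\cap Z_F$, where $Z_F$ is the $F$-span of $Z$.

\begin{lemma}\label{lemmaunita}
If $x\in\widetilde\Delta$ has positive degree, then $x$ is bijective neither on $Z$ nor on $L^{ab}$.
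\end{lemma}

\begin{proof}
Write $L_F=J_0\oplus J_+$ as a sum of $x$-stable subspaces, where the eigenvalues of $x$ are units on $J_0$ and have positive valuation on $J_+$. By hypothesis $J_+\neq0$.
We have $J_+=\{a\mid x^ra\to0\}$ and the powers of $x$ are bounded, so $J_+$ is a two-sided ideal.
If $m$ is maximal with $J_+\cap\mathrm{Fil}^m\neq0$, this intersection is therefore contained in $Z_F$. So $x$ has a non-unit eigenvalue on $Z$.

Suppose that $x$ is bijective on $L^{ab}$. Then $J_+\subset L_F^2$, and so $L_F=J_0+L_F^2$.
The space $J_0$ is a subalgebra, because the eigenvalues of $x$ on $J_0\otimes J_0$ are units.
Hence $L_F=J_0+\mathrm{Fil}^m$ implies $L_F^2\subset J_0+\mathrm{Fil}^{m+1}$ and then $L_F=J_0+\mathrm{Fil}^{m+1}$.
Starting from $m=1$ we reach $L_F=J_0$, a contradiction.
\end{proof}

\begin{teor}\label{teorgraded}
If $L_F$ has a grading by positive integers, the following are equivalent.
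\begin{enumerate}[$(a)$]
\item The series $\widetilde D$ is rational over $\widetilde\HH$.
\item The ring $\widetilde\HH$ is finitely generated.
\item The multiplication of $L$ is zero.
\end{enumerate}
The same holds after extending scalars from $\Z$ to any non-zero commutative ring.
\end{teor}

\begin{proof}
If $(c)$ holds then $\widetilde G=GL(L_F)$. By \cite{Tam}, $\widetilde\HH$ is then a polynomial ring in finitely many variables and $\widetilde D$ is the inverse of a polynomial.

Suppose that $(c)$ fails, so that $Z_F\neq L_F$. By lemma \ref{lemmamonoide} it is enough to show that $\widetilde\Delta$ is not generated by elements of bounded degree.
According to the ranks, we can choose a linear map $\bar y:L^{ab}\to Z$ which is surjective or has a left inverse. Let $y\in\End(L)$ be the composite $L\to L^{ab}\to Z\to L$. Then $\det y=0$.

For $t\in F$ let $\gamma(t)$ act by $t^i$ on $L_F(i)$, and put $g_t=\gamma(t)+y$.
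Since $y$ kills $L_F^2$ and has image in $Z_F$, we have $g_t(a)g_t(b)=\gamma(t)(ab)=g_t(ab)$.
The polynomial $\det g_t$ vanishes at $t=0$. It is not identically zero, because $\gamma(t)^{-1}y\to0$ as $|t|\to\infty$.
So $g_t\in\widetilde\Delta$ for small $t\neq0$, its degree is positive, and $g_t\to y$ as $t\to0$.

Assume that $\widetilde\Delta$ is generated by elements of degree at most $m$. Then each of these $g_t$ has, in $\widetilde\Delta$, a left divisor and a right divisor of degree between $1$ and $m$.
The elements of $\widetilde\Delta$ of such degrees form a compact set. Passing to the limit, we find $x,x'\in\widetilde\Delta$ of positive degree such that $x^{-1}y$ and $yx'^{-1}$ lie in $\End(L)$.

If $\bar y$ is surjective, then $Z=yL\subset xL\cap Z_F=xZ$, so $x$ is bijective on $Z$.
If $\bar y$ has a left inverse, we note that $yx'^{-1}$ induces a map $L^{ab}\to Z$ whose composite with $x'$ is $\bar y$. So $x'$ has a left inverse on $L^{ab}$ and is bijective there.
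Both cases contradict lemma \ref{lemmaunita}.
\end{proof}

\subsection{Heisenberg Lie algebras}
We return to the notations of paragraph \ref{sezGSp}, with $\Lambda=\End(L_0)$ and $K=GSp_{2n}(\ent)$, and we write $Q_j$ for $Q_{K,j}$. From now on the letter $A$ denotes a matrix.
The Heisenberg Lie algebra of dimension $2n+1$ is $L=L_0\oplus\ent c$, where $c$ is central and $[u,u']=\langle u,u'\rangle c$.
Its group $\widetilde G$ consists of the matrices
\[(A,b)=\begin{pmatrix}A&0\\b&\mu(A)\end{pmatrix},\qquad\text{with}\qquad(A,b)(A',b')=(AA',\,bA'+\mu(A)b'),\]
where $A\in G$ and $b$ is a row vector. We put $\deg(A,b)=\deg A$.
Let $\MM=\ent^{2n}$ be the lattice of integral row vectors. Then $\widetilde\Delta=\Delta\times\MM$ and $\widetilde K=K\times\MM$ as sets.

\smallskip
By theorem \ref{teorgraded}, $\widetilde D$ is not rational over $\widetilde\HH$. Unlike in remark \ref{rmkmonoid}, passing from the monoid to the group does not provide a denominator.

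\begin{prop}\label{propnodenom}
There is no polynomial $S$ over $\HH_\C(\widetilde G,\widetilde K)$ with $S(0)=1$ such that $S\widetilde D$ or $\widetilde DS$ is a polynomial.
\end{prop}

\begin{proof}
Suppose that $S$ exists. Taking the part of degree $k$ in the coefficient of $X^k$, we may assume that $S$ is graded.
Let $\lambda\in\RR$ be such that $e_\lambda V$ is spanned by $u_1,\dots,u_n$, and let $b$ be the coordinate form of $u_{-1}$. Put
\[y=\lim_{t\to0}(\lambda(t),b)=\begin{pmatrix}e_\lambda&0\\b&0\end{pmatrix}\in\partial\widetilde G\cap\End(L).\]
Let $x=(B,b')\in\widetilde G$. We have $x^{-1}yu_{-1}=\mu(B)^{-1}c$, so $x^{-1}y\notin\End(L)$ if $\deg x>0$.
If $yx\in\End(L)$, the rows of $B$ of indices $1$ and $-1$ are integral. Their symplectic product is $\pm\mu(B)$, so $\deg x^{-1}\leq0$.
Therefore only the constant term of $S$ contributes to the sums (\ref{azione}) for $f=S(1)$ and $\Phi=\one_{\End(L)}$ at the point $y$. Both sums equal $1$, which contradicts lemma \ref{lemmabordo}.
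\end{proof}

If $A\in\Delta$ has degree $k$, then $\varpi^k\MM\subset\MM A\subset\MM$ and both indices are $q^{nk}$.
It follows that a function $\phi$ on $\widetilde\Delta$ is $\widetilde K$-bi-invariant exactly when $\phi(A,b)$ depends only on $b$ modulo $\MM A$ and $\phi(k_1Ak_2,\mu(k_1)bk_2)=\phi(A,b)$ for $k_1,k_2\in K$.
The next two maps were introduced by Hyodo \cite{Hyo1,Hyo3}, who works with the transposed matrices.

\begin{defin}
We define additive maps $s:\HH_\Z(\Delta,K)\to\widetilde\HH$ and $\theta:\widetilde\HH\to\widetilde\HH$ by
\[s(f)(A,b)=f(A)\one_{\MM A}(b),\qquad\theta(\phi)(A,b)=\sum_{b'\in\MM/\MM A,\;\varpi b'\equiv b}\phi(A,b').\]
They act on power series coefficient by coefficient.
\end{defin}

Thus $s$ sends the double coset of $A$ to that of $(A,0)$, and $\theta$ sends the double coset of $(A,b)$ to the multiple of the double coset of $(A,\varpi b)$ which has the same number of cosets.

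\smallskip
For a lattice $Y\subset\MM$ let $[Y]=(\MM:Y)\one_Y$. This function has integral $1$ for the Haar measure which gives $\MM$ volume $1$.
For $m\geq0$ and $f\in\HH_\Z(\Delta,K)$ we define $\iota_m(f)\in\widetilde\HH$ by
\[\iota_m(f)(A,b)=f(A)\,[\MM A+\varpi^m\MM](b).\]
We have $\widetilde T_k=\iota_0(T_k)$. For fixed $A$, the map $\theta$ is the direct image under multiplication by $\varpi$ on $\MM/\MM A$, so $\theta\circ\iota_m=\iota_{m+1}$. Hence
\begin{equation}\label{eqiota}
\theta^m(\widetilde T_k)=\iota_m(T_k),\qquad\text{and}\qquad\iota_m(f)=q^{nk}s(f)\ \text{ if $f$ is supported on $G_k$ with $k\leq m$}.
\end{equation}

\begin{lemma}\label{lemmaprodotti}
Let $f,f'\in\HH_\Z(\Delta,K)$, with $f$ supported on $G_j$, and let $m\geq0$.
\begin{enumerate}[$(a)$]
\item We have $q^{nj}s(f)\,\iota_m(f')=\iota_{m+j}(ff')$.
\item We have $\displaystyle q^{nj}\big(\iota_m(f')\,s(f)\big)(A,b)=\sum_{B\in K\bs G}f'(AB^{-1})f(B)\,[\MM A+\varpi^m\MM B](b)$.
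\end{enumerate}
\end{lemma}

\begin{proof}
The cosets in $\widetilde G/\widetilde K$ are represented by the $(A_1,b_1)$, where $A_1$ runs over representatives of $G/K$ and $b_1$ over row vectors modulo $\mu(A_1)\MM$. If $A=A_1A_2$ then
\[(A_1,b_1)^{-1}(A,b)=\big(A_2,\,\mu(A_1)^{-1}(b-b_1A_2)\big).\]

For $(a)$, fix $A_1$ with $f(A_1)f'(A_2)\neq0$ and put $Y=\MM A_2+\varpi^m\MM$. Its contribution to $(s(f)\iota_m(f'))(A,b)$ is $f(A_1)f'(A_2)$ times
\[\sum_{b_1\in\MM A_1/\varpi^j\MM}[Y]\big(\mu(A_1)^{-1}(b-b_1A_2)\big)=q^{-2nj}\sum_{b_1}[\varpi^jY](b-b_1A_2).\]
There are $q^{nj}$ terms, and $b_1A_2$ runs over $\MM A/\varpi^j\MM A_2$. So this is $q^{-nj}[\MM A+\varpi^jY](b)$.
Since $\MM A+\varpi^jY=\MM A+\varpi^{m+j}\MM$, summing over $A_1$ gives $(a)$.

For $(b)$, fix $A_1$ with $f'(A_1)f(A_2)\neq0$ and write $B=A_2$. The condition $\mu(A_1)^{-1}(b-b_1B)\in\MM B$ selects the single class $b_1=bB^{-1}$.
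The contribution of $A_1$ is therefore $f'(A_1)f(B)$ times
\[[\MM A_1+\varpi^m\MM](bB^{-1})=q^{-nj}[\MM A+\varpi^m\MM B](b).\]
As $A_1$ runs over $G/K$, the matrix $B$ runs over $K\bs G$.
\end{proof}

Recall that $d=2^n$ and that $N=\sum_kN_kX^k$ is the numerator of the Hecke series of $GSp_{2n}$, of degree at most $d-2$.
Since $\widetilde\HH$ is not commutative, we prove the identity for both orders of multiplication.

\begin{teor}\label{teorHeis}
For every $n\geq1$, the Hecke series of the Heisenberg Lie algebra of dimension $2n+1$ satisfies
\[\sum_{j=0}^{d}(q^nX)^j\,s(Q_j)\;\theta^{d-j}(\widetilde D)\;=\;\sum_{j=0}^{d}(q^nX)^j\,\theta^{d-j}(\widetilde D)\;s(Q_j)\;=\;\sum_{k=0}^{d-2}s(N_k)\,(q^nX)^k\]
in $\widetilde\HH[[X]]$.
\end{teor}

\begin{proof}
By (\ref{eqiota}) and lemma \ref{lemmaprodotti}$(a)$, the coefficient of $X^k$ in the first sum is
\[\sum_j\iota_d(Q_jT_{k-j})=\iota_d(N_k).\]
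This is $q^{nk}s(N_k)$ if $k\leq d$, and it is zero if $k>d-2$. So the first and third expressions agree.

By (\ref{eqiota}) and lemma \ref{lemmaprodotti}$(b)$, the coefficient of $X^k$ in the second sum is supported in degree $k$, and its value at $(A,b)$, for $A\in\Delta\cap G_k$, is
\[\phi_A(b)=\sum_{B\in K\bs G,\;AB^{-1}\in\Lambda}z_K(B)\,\big[\MM A+\varpi^{d-\deg B}\MM B\big](b).\]
Suppose that $k\leq d$. The matrix $AB^{-1}\in\Delta$ has degree at most $d-\deg B$, so $\varpi^{d-\deg B}\MM\subset\MM AB^{-1}$.
All the lattices in the sum are then equal to $\MM A$, and $\phi_A(b)=N_k(A)[\MM A](b)=q^{nk}s(N_k)(A,b)$.

Suppose that $k>d$. We must show that $\phi_A=0$, and we do so by computing its Fourier transform.
Fix a character of $F$ which is trivial on $\ent$ but not on $\varpi^{-1}\ent$. The Fourier transform of $[Y]$ at a column vector $\xi\in V$ is $1$ if $Y\xi\subset\ent$ and $0$ otherwise.
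So $\widehat{\phi_A}(\xi)=0$ unless $A\xi\in L_0$. In that case $\widehat{\phi_A}(\xi)$ is the sum of the $z_K(B)$ over the cosets $KB$ such that
\begin{equation}\label{eqcondizioni}
AB^{-1}\in\Lambda\qquad\text{and}\qquad\varpi^{d-\deg B}B\xi\in L_0 .
\end{equation}
Put $x=B^*=\mu(B)B^{-1}$. The map $KB\mapsto xK$ is a bijection from $K\bs G$ to $G/K$.
We have $z_K(x)=z_K(B)$, because every $K$-double coset contains a diagonal matrix and such a matrix is $K$-conjugate to its adjoint.
The conditions (\ref{eqcondizioni}) become $A^*L_0\subset xL_0$ and $\varpi^d\xi\in xL_0$. Hence
\[\widehat{\phi_A}(\xi)=\sum_{x\in G/K,\;U\subset xL_0}z_K(x),\qquad\text{where }U=A^*L_0+\ent\varpi^d\xi .\]
For $u,u'\in L_0$ we have $\langle A^*u,A^*u'\rangle=\mu(A)\langle u,u'\rangle\in\varpi^k\ent$ and $\langle A^*u,\varpi^d\xi\rangle=\varpi^d\langle u,A\xi\rangle\in\varpi^d\ent$.
So $\langle U,U\rangle\subset\varpi^d\ent$, and the sum is zero by proposition \ref{propquasiisotropo}.
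\end{proof}

\end{document}
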